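# A decidable characterisation of weak asynchronous bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak asynchronous bisimilarity, due to Honda and Tokoro, compares programs that exchange messages through an unordered buffer. Even if a program has finite control, the buffer makes its state space infinite, and internal moves make its weak transitions infinitely branching. Known decision procedures cover the strong equivalence, or programs with a finite state space.

We prove that the weak equivalence is decidable, and Ackermann-complete, for all finite-state machines with unbounded buffers, with or without additional synchronous actions. Moreover the whole relation is effectively semilinear. The result is sharp, since one private unbounded channel makes the problem undecidable.

The proof builds on the use of forwarding in the testing theory of Bernardi, Férée and Lopez. We abstract the contents of the buffer, and show that the exact abstraction is the greatest solution of a bounded system of linear constraints over the integers.

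## 1 Introduction

Since Honda and Tokoro [13], asynchronous programs have been compared by means of an observer with two capabilities: it can put a message into the shared buffer, and it can take one out. It never sees whether a message is received. *Weak asynchronous bisimilarity*, written $\approx$, is the bisimilarity that results when internal moves are ignored. Amadio, Castellani and Sangiorgi [1] characterised it on the standard transition system and in terms of barbs.

A tool needs a decision procedure, and the first programs to consider are those with finite control. Rathke [24] decided the strong equivalence in polynomial time for his *asynchronously regular* processes, which may accumulate unboundedly many messages. Montanari and Pistore [22] gave verification techniques for agents with a finite state space. On the negative side, private unbounded channels give the power of Petri nets [2], whose bisimilarity is undecidable [14]. To our knowledge the basic case in between, with finite control, public channels and the weak equivalence, has remained open.

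**Example 1.** Write $p+K$ for the control state $p$ together with the buffer $K$. Let $d$ be a state without rules.

- A copy-cat $c$ with the single rule $c+a\to d+a$ satisfies $c\approx d$.
- Let $p$ have the rules $p\to p+2a$, $\;p+2a\to p$ and $p\to d$. Then $p\approx p+2a$. But $p\not\approx p+a$, because $p+a$ cannot silently empty its buffer.
- Let $r$ have the single rule $r\to r+a$. Then $r\approx r+a$, although no internal run leads from $r+a$ to $r$. ∎

Thus equivalence classes are infinite, have arithmetic structure, and are not determined by reversible runs. Our question is: *can weak asynchronous bisimilarity be decided for finite-state machines with unbounded buffers?*

**Main contribution.** The answer is yes. Theorem 9 computes $\approx$ as a semilinear set and shows that the decision problem is Ackermann-complete.

We take an idea from the work of Bernardi, Férée and Lopez [4] on the must-preorder. The idea, which continues [3, 13, 28], is to make the medium part of the transition system by *forwarding*, so that a synchronous theory applies unchanged. Like them, we also obtain a finite description through an *abstraction* that forgets only what observers cannot detect. Their abstractions act on labels and are supplied for each calculus. Ours act on the contents of the medium, depend on the machine, and have to be computed.

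**Technical challenges.** First, $\approx$ is a congruence and so has some finite description, but this fact gives no bound on the description. We extract one from linear constraints that $\approx$ must satisfy. Second, we must prove that these constraints leave no room for a larger relation. The obvious argument is a weak bisimulation up to $\approx$, which is unsound [26]. We replace it by an induction on the rules of the machine. Third, the greatest solution of the constraints cannot be found by iteration, since chains such as $\mathbb Z\supset2\mathbb Z\supset4\mathbb Z\supset\cdots$ do not terminate. We bound it using valued fields.

### 1.1 Further contributions and paper outline

Section 2 defines machines and derives the consequences of forwarding that we need. Section 3 introduces *buffer abstractions* and states the characterisation (Theorem 6). Section 4 applies it to obtain the algorithm. It also proves the lower bound and treats blocking actions and private channels. Sections 5 and 6 prove that our constraints are sound and complete, and Section 7 discusses related work. The bound on greatest solutions, which is independent of the rest, is in Appendix A.

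## 2 Preliminaries

Fix a finite set $C$ of channels. A *buffer* is a multiset $K\in\mathbb N^C$, and we identify $a\in C$ with its unit vector. For $I\subseteq C$, the sets $\mathbb N^I$ and $\mathbb Z^I$ consist of the vectors that vanish outside $I$. We write $\langle X\rangle$ for the group generated by $X$. The *support* of a set of vectors is the set of channels on which some member is non-zero. Every submonoid of $\mathbb N^C$ contains a vector with the same support as the monoid.

**Definition 2 (Machine).** A machine consists of a finite set $Q$ of states and a finite set $\Delta$ of rules. A *configuration* $x=p+K$ consists of a state $\mathrm{st}(x)=p$ and a buffer $K$. A *rule* $t$ is a pair of configurations $(x_t,y_t)$. The transitions are

$$x_t+K\xrightarrow{\tau}y_t+K,\qquad x\xrightarrow{a?}x+a,\qquad x+a\xrightarrow{a!}x.$$

This is the forwarding semantics of [13, 4]. The last two transitions form the Boomerang axiom of [4]. Outputs are non-blocking: an output followed by a $\tau$ can be postponed until after the $\tau$.

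We write $\to$ for $\xrightarrow{\tau}$ and $\Rightarrow$ for its reflexive and transitive closure. A *weak bisimulation* is a symmetric relation in which $\to$ is answered by $\Rightarrow$, and a visible $\xrightarrow{\mu}$ by $\Rightarrow\xrightarrow{\mu}\Rightarrow$, with related results. The largest one is $\approx$. We let

$$x\unrhd y\quad\text{iff}\quad x\Rightarrow y'\approx y\ \text{ for some }y'.$$

**Lemma 3.**

1. The relation $\unrhd$ is a preorder, and $x\approx y$ iff $x\unrhd y\unrhd x$.
2. If $x\unrhd y$ then $x+K\unrhd y+K$. The same holds for $\approx$.
3. If $x\unrhd p+K$ then $x\Rightarrow w+K$ for some $w\approx p$.

*Proof.* (1) Transitivity holds because $\approx$ is a weak bisimulation. If $x\unrhd y\unrhd x$, each can move silently to a configuration bisimilar to the other. Hence adding $(x,y)$ and $(y,x)$ to $\approx$ gives a weak bisimulation.

(2) Let $x\approx y$. The move $y\xrightarrow{a?}y+a$ has an answer $x\Rightarrow x_1\xrightarrow{a?}x_1+a\Rightarrow x_2\approx y+a$. Since $x+a\Rightarrow x_1+a$, we get $x+a\unrhd y+a$. Symmetry and (1) give $x+a\approx y+a$, and both claims follow.

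(3) Let $x\Rightarrow x'\approx p+K$. The configuration $p+K$ can output $K$ and reach $p$. So $x'$ reaches some $w\approx p$ by $\tau$-moves and the same outputs. Postponing the outputs gives $x'\Rightarrow w+K$. ∎

From now on we use parts (1) and (2) without mention. Let $n$ be the size of the machine and $\|\Delta\|$ the largest multiplicity in a rule. Let $\mathrm{Ack}_k$ be the $k$-th fast-growing function [27]. We call a quantity *Ackermannian* if it is at most $\mathrm{Ack}_{O(n)}(n)$. Such bounds are preserved by any fixed primitive recursive function, and by $\mathrm{Ack}_{O(n)}$.

We rely on four published results.

- **(F1)** Every congruence on $\mathbb N^e$ is semilinear [7].
- **(F2)** Consider a sequence in $\mathbb N^e$ whose $i$-th term has entries at most $k+ic$, and in which no term is below a later one. Its length is at most $\mathrm{Ack}_{O(e)}(k+c+e)$ [9].
- **(F3)** Let $X$ be a *section* of a vector addition system with states (VASS), that is, a projection of the intersection of its reachability relation with a semilinear set. One can decide whether $X$ is semilinear and, if so, compute a representation. One can also decide whether a given semilinear set is included in $X$ [11, 18, 10]. For $e$ counters and inputs of size $m$, this takes time $\mathrm{Ack}_{O(e)}(m)$ [10].
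- **(F4)** The theory of algebraically closed non-trivially valued fields eliminates quantifiers [25], by a primitive recursive procedure [29]. The output can be taken to be a Boolean combination of conditions $v(f)\le v(g)$, where $f$ and $g$ are integer polynomials.

We apply (F3) to sets defined with $\exists$, $\wedge$ and $\vee$ from semilinear conditions and atoms $x\Rightarrow y$. Such a set is a section: run one copy of the machine for each atom, remembering its source in extra counters. A constant number of variables requires $O(n)$ counters.

## 3 The alternative equivalence

An abstraction separates the channels on which the buffer must be remembered exactly from those on which it matters only modulo a group.

For $I\subseteq C$, write a configuration as $w=w^I+w_I$, where $w_I\in\mathbb N^I$ and the buffer of $w^I$ vanishes on $I$. We call $w^I$ the *$I$-type* of $w$. We say that $w$ is *$k$-small outside $I$* if all multiplicities in $w^I$ are at most $k$.

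Let $G_I$ be the direct sum of $\mathbb Z^I$ and the free abelian group with one generator $e_\theta$ for each $I$-type $\theta$. The *code* of $w$ is

$$\ulcorner w\urcorner_I=e_{w^I}+w_I\in G_I .$$

**Definition 4 (Buffer abstraction).** A buffer abstraction $\mathbb A$ assigns to each state $p$ a set $S_p\subseteq C$, a finite set $\Theta_p$ of $S_p$-types, and a subgroup $H_p$ of

$$A_p=\langle e_\theta:\theta\in\Theta_p\rangle\oplus\mathbb Z^{S_p}.$$

A configuration $w$ is an *anchor* of $p$ if $\ulcorner w\urcorner_{S_p}\in H_p$ and $w\Rightarrow w+W$ for some $W\in H_p\cap\mathbb N^{S_p}$ with support $S_p$.

We write $x\unrhd_{\mathbb A}p+K$ if $x\Rightarrow w+K$ for some anchor $w$ of $p$. We write $x\approx_{\mathbb A}y$ if $x\unrhd_{\mathbb A}y$ and $y\unrhd_{\mathbb A}x$.

**Definition 5 (Canonical abstraction).** Let $[p]$ be the $\approx$-class of $p$ with the empty buffer. Let $\mathrm{Stab}(p)$ be the monoid $\{W\in\mathbb N^C: p+W\approx p\}$. In the canonical abstraction:

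- $S_p$ is the support of $\mathrm{Stab}(p)$;
- $\Theta_p$ is the set of $S_p$-types of members of $[p]$;
- $H_p$ is generated by the codes of members of $[p]$.

Corollary 8 will show that $\Theta_p$ is finite. For the state $p$ of Example 1 we get $S_p=\{a\}$, $\Theta_p=\{p\}$ and $H_p=\langle e_p,2a\rangle$.

**Theorem 6.** Let $\mathbb A$ be the canonical abstraction of a machine.

1. The relations $\approx$ and $\approx_{\mathbb A}$ coincide.
2. The types in each $\Theta_p$, and the vectors in some generating set of each $H_p$, have Ackermannian entries.

We prove the first part here and the second in Sections 5 and 6. Both rest on one lemma.

Let $\succeq$ be either $\unrhd$ or its converse. Let $x$ be a configuration, and let $\mathcal K$ be a submonoid of $\mathbb N^C$ such that $x\succeq x+K$ for all $K\in\mathcal K$. The *region* of $(\succeq,x,\mathcal K)$ and its set of *pumps* are

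$$X=\{w: x\succeq w\succeq x+K\text{ for some }K\in\mathcal K\},\qquad P=\{U\in\mathbb N^C: x+U\in X\}.$$

**Lemma 7.** There is a function $\beta$ with $k\le\beta(k)\le\mathrm{Ack}_{O(n)}(k+n)$ such that the following holds for every region. Let $I$ be the support of $P$.

1. $P$ is a monoid that contains $\mathcal K$, and $X+P\subseteq X$.
2. If $w,w'\in X$ have the same state and $w^I\le w'^I$, then $w'-w\in\langle P\rangle$ and so $w^I=w'^I$. Moreover $\langle\ulcorner w\urcorner_I:w\in X\rangle\cap\mathbb Z^I=\langle P\rangle$.
3. If one end of a $\tau$-run inside $X$ is $k$-small outside $I$, then the whole run is $\beta(k)$-small outside $I$.

*Proof.* (1) Clearly $0\in\mathcal K\subseteq P$. If $x\succeq w\succeq x+K$ and $x\succeq x+U\succeq x+K'$, then

$$x\succeq x+U\succeq w+U\succeq x+U+K\succeq x+K'+K .$$

Hence $X+P\subseteq X$, and in particular $P+P\subseteq P$.

(2) Choose $U\in P$ so large on $I$ that $D=w'+U-w$ is non-negative. By (1) we have $w+D\in X$. Take $K,K'\in\mathcal K$ with $w\succeq x+K$ and $w+D\succeq x+K'$. Then

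$$x\succeq w+D\succeq x+K+D\succeq w+K+D\succeq x+K+K'.$$

So $K+D\in P$, and $w'-w=(K+D)-K-U\in\langle P\rangle\subseteq\mathbb Z^I$.

If an integer combination of codes lies in $\mathbb Z^I$, the coefficients of each type sum to zero. It is therefore a combination of differences $w'-w$ as above. Conversely, each $U\in P$ equals $\ulcorner x+U\urcorner_I-\ulcorner x\urcorner_I$.

(3) List the types from the small end to any given point of the run, and cut out the segments between repetitions. Consecutive types differ by at most $\|\Delta\|$ in each entry. By (2), the remaining types are pairwise incomparable as vectors in $\mathbb N^{Q\cup C}$. Now (F2) bounds their number, and hence their entries. ∎

From here on, $S_p$, $\Theta_p$, $A_p$ and $H_p$ refer to the canonical abstraction unless stated otherwise.

**Corollary 8.** Every member of $[p]$ is $\beta(0)$-small outside $S_p$. Moreover $H_p\cap\mathbb N^{S_p}=\mathrm{Stab}(p)$.

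*Proof.* The class $[p]$ is the region of $(\unrhd,p,\{0\})$, and its pumps are $\mathrm{Stab}(p)$. Let $q+N\in[p]$. Lemma 3(3) gives $p\Rightarrow w+N$ with $w\approx q$. This run ends in $[p]$, so it stays in $[p]$. By Lemma 7(3), $w+N$ is $\beta(0)$-small outside $S_p$, and hence so is $q+N$.

By Lemma 7(2), every $W\in H_p\cap\mathbb N^{S_p}$ is a difference $W_1-W_2$ of members of $\mathrm{Stab}(p)$. Then $p+W\approx p+W_2+W=p+W_1\approx p$. The reverse inclusion is immediate. ∎

*Proof of Theorem 6(1).* It suffices to show that $\unrhd$ equals $\unrhd_{\mathbb A}$.

Let $w$ be an anchor of $p$, with $w\Rightarrow w+W$. Some $w_0\in[p]$ has the same type as $w$. For large $k$, the vector $w-w_0+kW$ lies in $H_p\cap\mathbb N^{S_p}=\mathrm{Stab}(p)$. Thus $w\Rightarrow w+kW\approx p$. It follows that $x\unrhd_{\mathbb A}p+K$ implies $x\unrhd p+K$.

Conversely, let $x\unrhd p+K$. Then $x\Rightarrow w_0+K$ with $w_0\in[p]$. Given $w_i\in[p]$, choose $W\in\mathrm{Stab}(p)$ strictly larger than the buffer of $w_i$ on every channel of $S_p$. Since $w_i\approx p+W$, Lemma 3(3) gives $w_i\Rightarrow w_{i+1}=w+W$ with $w\approx p$. So $w_{i+1}\in[p]$. As $\Theta_p$ is finite, there are $i<j$ such that $w_i$ and $w_j$ have the same type. Their difference lies in $H_p\cap\mathbb N^{S_p}$ and has support $S_p$. Hence $w_i$ is an anchor, and $x\Rightarrow w_i+K$. ∎

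## 4 Applications

**Theorem 9.** For every machine, $\approx$ is semilinear and a representation of it can be computed in Ackermannian time. Deciding $x\approx y$ is Ackermann-complete. Hardness holds already when each rule consumes at most one message.

*Proof.* Regard configurations as vectors in $\mathbb N^{Q\cup C}$ with exactly one state. By Lemma 3(2), $\approx$ is the restriction to these vectors of the congruence that it generates. So it is semilinear by (F1).

*The algorithm.* List all buffer abstractions $\mathbb A$ within the bound of Theorem 6(2). Each $\approx_{\mathbb A}$ is a section with $O(n)$ counters, because for each type the condition $\ulcorner w\urcorner_{S_p}\in H_p$ is a semilinear condition on $w$. Use (F3) to discard $\mathbb A$ unless $\approx_{\mathbb A}$ is semilinear, and otherwise to compute it as a semilinear relation $R$.

The relation $R$ is symmetric. It is a weak bisimulation iff, for every label $\alpha$, the semilinear set

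$$\{(x,y,x'): x\,R\,y\text{ and }x\xrightarrow{\alpha}x'\}$$

is included in the section

$$\{(x,y,x'): y\text{ has a weak }\alpha\text{-move to some }y'\text{ with }x'\,R\,y'\}.$$

Decide this by (F3), and output the union of the relations that pass. Each of them is included in $\approx$, and the canonical abstraction contributes $\approx$ itself. The number of candidates and the cost of each test are Ackermannian.

*Hardness.* It is Ackermann-hard to decide whether a VASS with unit updates leads from a state $s$ to a state $f$, starting and ending with all counters zero [6, 19]. Regard the counters as channels. Add a channel $m$, states $s_1,s_2,d$, and the rules

$$s_1\to s+m,\qquad s_2\to s+m,\qquad s_2\to d,\qquad f+m\to d .$$

If $s\Rightarrow f$ then $s_1+K\Rightarrow d+K$ for all $K$. The pairs $(s_1+K,s_2+K)$, their converses and the identity then form a weak bisimulation.

Conversely, let $s_1\approx s_2$. Then $s_1\Rightarrow w\approx d$ for some $w$. Since $d$ has no weak output, $w$ cannot silently reach a non-empty buffer. The only such $w$ that $s_1$ can reach is $d$ itself, and reaching it requires $s\Rightarrow f$. ∎

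Consider the finite-control terms of asynchronous CCS, given by finitely many equations $X=\sum_j\pi_j.(K_j\mid X_j)$, where $\pi_j$ is an input or $\tau$ and $K_j$ is a multiset of messages. They are exactly the machines whose rules consume at most one message. Theorem 9 therefore settles the problem for this calculus. Parallel compositions of such terms are handled by a product of control states, and finite value domains by one channel for each name and value.

We next add two features. A *blocking* action, in the sense of [4], is modelled by a rule that carries a visible label $b$ in place of $\tau$. A *private* channel is one without the transitions $a?$ and $a!$.

**Proposition 10.** Theorem 9 holds for machines with blocking actions. With one private channel $\approx$ is undecidable, even without blocking actions.

*Proof.* For each blocking label $b$, add a public channel $c_b$. Replace each $b$-labelled rule $(x_t,y_t)$ by the silent rule $(x_t+c_b,y_t)$. We show that this preserves and reflects $\approx$ on the original configurations, whether or not there are private channels.

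For preservation, take the pairs $(x+K,y+K)$ where $x\approx y$ originally and $K$ contains only new messages. They form a weak bisimulation in the new machine.

For reflection, let $x\approx y$ in the new machine. New messages are never produced, so only a blocking move $x\xrightarrow{b}x'$ needs attention. The proof of Lemma 3(2) applies to public channels, so $x+c_b\approx y+c_b$. Hence $y+c_b\Rightarrow y'\approx x'$. Since $x'$ cannot weakly output $c_b$, this run has consumed $c_b$. It is therefore a weak $b$-move of $y$ in the original machine.

The first claim follows. A one-counter net is a machine with blocking actions and one private channel, and weak bisimilarity of one-counter nets is undecidable [21]. This gives the second claim. ∎

## 5 Soundness

A *link* from $p$ to $q$ is a subgroup $\Lambda\le A_p\times A_q$. A family of subgroups $H'_p\le A_p$ *solves* it if

$$\text{for every }h\in H'_p\text{ there is }h'\in H'_q\text{ with }(h,h')\in\Lambda .$$

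Solutions of a system of links are closed under sums, so there is a greatest one. We construct a small system whose greatest solution is $(H_p)_p$. The construction may refer to $\approx$, because only its size matters.

Put $\gamma=\beta(\beta(0)+\|\Delta\|)$. From now on *small* means $\gamma$-small.

**Jump links.** Let $\theta=q+N_0\in\Theta_p$, and let $q+N\in[p]$ have type $\theta$. Then $\mathrm{Stab}(q)\subseteq\mathrm{Stab}(p)$, so $S_q\subseteq S_p$. Define a homomorphism $\rho$ on $A_q$ that is the identity on $\mathbb Z^{S_q}$ and maps $e_\eta$ to $\ulcorner\eta+N_0\urcorner_{S_p}-e_\theta$. For $w\in[q]$ we have $w+N\in[p]$, and so

$$\rho(\ulcorner w\urcorner_{S_q})=\ulcorner w+N\urcorner_{S_p}-\ulcorner q+N\urcorner_{S_p}\in H_p. \tag{1}$$

In particular $\rho$ maps $A_q$ into $A_p$. Its graph is the *jump link* of $(p,\theta)$, a link from $q$ to $p$.

**Essential rules.** A *jump* is a pair $(w+K,\;p+K)$ with $w\approx p$. A *chain* is a finite sequence of jumps and $\tau$-steps. Every chain descends in $\unrhd$. For rules $s$ and $t$, write $s\sqsubseteq t$ if

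$$x_t\unrhd x_s+K\quad\text{and}\quad y_s+K\unrhd y_t\quad\text{for some }K .$$

This is a preorder on the finite set $\Delta$. Every rule $s$ used in a chain from $x_t$ to $y_t$ satisfies $s\sqsubseteq t$.

**Definition 11.** A rule $t$ is *essential* if every chain from $x_t$ to $y_t$ uses a rule $s$ with $t\sqsubseteq s$.

**Rule links.** Let $t$ be essential, and write $x=x_t=p+u$ and $y=y_t=q+v$. Consider the monoid

$$\mathcal K=\{K\in\mathbb N^C: x\unrhd x+K\text{ and }y+K\unrhd y\},$$

and let $J$ be its support. The *forward region* $F$ is the region of $(\unrhd,x,\mathcal K)$. The *backward region* $B$ is the region of $(\unlhd,y,\mathcal K)$. Explicitly,

$$F=\{w:\exists K\in\mathcal K.\ x\unrhd w\unrhd x+K\},\qquad B=\{w:\exists K\in\mathcal K.\ y+K\unrhd w\unrhd y\}.$$

Let $P_F$ and $P_B$ be their pumps, with supports $I_F$ and $I_B$. We abbreviate the corresponding codes as $\ulcorner\cdot\urcorner_F$ and $\ulcorner\cdot\urcorner_B$. Since $[p]+u\subseteq F$ and $[q]+v\subseteq B$, we have $J\cup S_p\subseteq I_F$ and $J\cup S_q\subseteq I_B$.

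Let $\Gamma\le G_{I_F}\times G_{I_B}$ be generated by the following pairs.

- **(G1)** $(\ulcorner w_1\urcorner_F-\ulcorner w_2\urcorner_F,\ 0)$, where $w_1\to w_2$ and both are in $F$ and small outside $I_F$.
- **(G2)** $(0,\ \ulcorner w_1\urcorner_B-\ulcorner w_2\urcorner_B)$, where $w_1\to w_2$ and both are in $B$ and small outside $I_B$.
- **(G3)** $(\ulcorner w_1\urcorner_F,\ \ulcorner w_2\urcorner_B)$, where $w_1\in F$ and $w_2\in B$ are small outside $J$, and $w_1\to w_2$ or $w_1=w_2$.
- **(G4)** $(a,a)$, for $a\in J$.

Let $\sigma:A_p\to G_{I_F}$ be the identity on $\mathbb Z^{S_p}$ and map $e_\theta$ to $\ulcorner\theta+u\urcorner_F$. It sends the code of $w\in[p]$ to $\ulcorner w+u\urcorner_F$. Define $\sigma':A_q\to G_{I_B}$ in the same way, using $v$. The *rule link* of $t$, from $p$ to $q$, is

$$\Lambda_t=\{(h,h'):(\sigma h,\sigma'h')\in\Gamma\}.$$

Let $\mathcal S$ be the system of all jump links and the rule links of all essential rules.

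For the rest of this section, fix a solution $(H'_p)_p$ of $\mathcal S$ with $H_p\subseteq H'_p$ for all $p$, and put $Z_p=H'_p\cap\mathbb N^{S_p}$. Each type in $\Theta_p$ is the type of a member of $[p]$, and $H_p$ contains a vector of $\mathbb N^{S_p}$ with support $S_p$. Therefore

$$H'_p=H_p+Z_p. \tag{2}$$

We say that a pair of configurations $(x,y)$ *transfers* if for every $z\in Z_{\mathrm{st}(x)}$ there is $z'\in Z_{\mathrm{st}(y)}$ with $x+z\unrhd y+z'$. Such pairs are closed under composition, and under adding a buffer to both sides.

**Lemma 12.** If $t$ is essential then $(x_t,y_t)$ transfers.

*Proof.* We use the notation of the rule link. Let $z\in Z_p$. By that link and (2), there are $h\in H_q$ and $z'\in Z_q$ with $(z,\sigma'h+z')\in\Gamma$.

Let $E_F$ and $E_B$ be the groups generated by the codes of $F$ and of $B$. The generators (G1) to (G3) lie in $E_F\times E_B$, and $\sigma'h\in E_B$. Hence some $m\in\mathbb Z^J$ satisfies $z-m\in E_F$ and $z'-m\in E_B$. By Lemma 7(2),

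$$z+U_1=m+U_2,\qquad z'+V_1=m+V_2$$

for some $U_1,U_2\in P_F$ and $V_1,V_2\in P_B$.

Choose $K_1,K_2\in\mathcal K$ with $x+U_2\unrhd x+K_1$ and $y+K_2\unrhd y+V_2$. Choose $K\in\mathcal K$ such that $m'=m+K$ is non-negative. Then

$$\begin{aligned}
x+z&\ \unrhd\ x+z+U_1+K+K_2\ =\ x+U_2+m'+K_2\\
&\ \unrhd\ x+K_1+m'+K_2\\
&\ \to\ y+K_2+m'+K_1\\
&\ \unrhd\ y+V_2+m'+K_1\ =\ y+z'+V_1+K+K_1\\
&\ \unrhd\ y+z'.
\end{aligned}$$

The first step uses $U_1+K+K_2\in P_F$, and the last uses $V_1+K+K_1\in P_B$. ∎

**Lemma 13.** If $x\Rightarrow y$ then $(x,y)$ transfers.

*Proof.* Let $(w+K,p+K)$ be a jump. The jump link for the type of $w$ gives $Z_{\mathrm{st}(w)}\subseteq Z_p$. So the jump transfers, with $z'=z$.

We show that every rule $t$ transfers, by induction on the strict part of $\sqsubseteq$. If $t$ is essential, apply Lemma 12. Otherwise some chain from $x_t$ to $y_t$ uses only rules strictly below $t$. All its steps transfer, and hence so does $(x_t,y_t)$. The lemma follows by composition. ∎

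**Proposition 14 (Soundness).** $H'_p=H_p$ for all $p$.

*Proof.* Let $x\,R\,y$ if there are $x_0$ and $z\in Z_{\mathrm{st}(x_0)}$ with $x\approx x_0$ and $y\approx x_0+z$.

The relation $R$ is symmetric. Indeed, take $W\in\mathrm{Stab}(\mathrm{st}(x_0))$ with $W\ge z$. Then $W-z\in Z_{\mathrm{st}(x_0)}$ and $x\approx(x_0+z)+(W-z)$.

We check that $R$ is a weak bisimulation.

- An input of $x$ is answered by the same input of $y$.
- If $x\to x'$, then $x_0\Rightarrow x_0'\approx x'$. Lemma 13 gives $y\unrhd x'_0+z'$ with $z'\in Z_{\mathrm{st}(x'_0)}$. So $y\Rightarrow y'$ with $x'\,R\,y'$.
- If $x\xrightarrow{a!}x'$, we postpone the output in the answer of $x_0$ and obtain $x_0\Rightarrow x'_0+a$ with $x'_0\approx x'$. Lemma 13 gives $y\unrhd x'_0+z'+a$ with $z'\in Z_{\mathrm{st}(x'_0)}$. So $y$ weakly outputs $a$ and reaches some $y'\approx x'_0+z'$. Again $x'\,R\,y'$.

Thus $p\approx p+z$ for every $z\in Z_p$. This means $Z_p\subseteq\mathrm{Stab}(p)\subseteq H_p$, and (2) concludes the proof. ∎

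## 6 Completeness

It remains to show that the canonical abstraction satisfies the constraints. The point is that an essential rule forces a run to pass from the forward region directly into the backward one.

**Proposition 15 (Completeness).** The family $(H_p)_p$ solves $\mathcal S$.

*Proof.* Equation (1) takes care of the jump links. Let $t$ be essential, with the notation of Section 5. The elements of $H_p$ that have a partner in $H_q$ form a subgroup. So it suffices to find, for each $w\in[p]$, some $w'\in[q]$ with

$$(\ulcorner w+u\urcorner_F,\ \ulcorner w'+v\urcorner_B)\in\Gamma. \tag{3}$$

Write $w=r+N$. Lemma 3(3) gives $p\Rightarrow w_0+N$ with $w_0\approx r$. Since $w+u\approx x\to q+v$, it also gives $w+u\Rightarrow w'+v$ with $w'\approx q$. We obtain a chain

$$x\ \Rightarrow\ w_0+N+u\ \overset{\text{jump}}{\longmapsto}\ w+u\ \Rightarrow\ w'+v\ \overset{\text{jump}}{\longmapsto}\ y .$$

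As $t$ is essential, this chain contains a step $x_s+K_0\to y_s+K_0$ with $t\sqsubseteq s$. So there is $K'$ with $x_s\unrhd x+K'$ and $y+K'\unrhd y_s$. For $K=K_0+K'$ we have

$$x\unrhd x_s+K_0\unrhd x+K\qquad\text{and}\qquad y+K\unrhd y_s+K_0\unrhd y .$$

Hence $K\in\mathcal K$ and $K_0\in\mathbb N^J$. The chain lies in $F$ up to $x_s+K_0$, and in $B$ from $y_s+K_0$ onwards.

We now split the run $w+u\Rightarrow w'+v$ at a pair $w_1,w_2$ as in (G3). There are two cases.

*The step belongs to this run.* Take $w_1=x_s+K_0$ and $w_2=y_s+K_0$. Both are small outside $J$, because $K_0\in\mathbb N^J$.

*The step comes before $w+u$.* Take $w_1=w_2=w+u$, which lies in both $F$ and $B$. In this case $y+K\unrhd w+u\approx x$. For every $W\in\mathrm{Stab}(p)$ it follows that

$$y+K+W\unrhd x+W\approx x\unrhd y\qquad\text{and}\qquad x\unrhd x+K\approx x+K+W .$$

Thus $K+W\in\mathcal K$, and so $S_p\subseteq J$. By Corollary 8, $w+u$ is small outside $J$.

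In both cases the run $w+u\Rightarrow w_1$ lies in $F$. Its first configuration is $(\beta(0)+\|\Delta\|)$-small outside $I_F$, by Corollary 8. By Lemma 7(3) the whole run is small outside $I_F$, so its steps give generators (G1). In the same way, starting from its last configuration, the run $w_2\Rightarrow w'+v$ gives generators (G2). Adding the former to the generator (G3) of $w_1,w_2$, and subtracting the latter, yields (3). ∎

The last ingredient is proved in Appendix A.

**Lemma 16.** Consider a finite system of links between free abelian groups of finite rank, given by generators. Its greatest solution has generators whose entries are bounded by a primitive recursive function of the size of the system.

*Proof of Theorem 6(2).* The types are bounded by Corollary 8. The greatest solution of $\mathcal S$ contains $(H_p)_p$ by Proposition 15, and so equals it by Proposition 14. By Lemma 16 it suffices to show that $\mathcal S$ has Ackermannian size.

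The groups $A_p$, the jump links and the maps $\sigma,\sigma'$ involve only small types and have entries at most $\gamma$. The generators (G1) and (G2) involve only small types, and their $\mathbb Z^C$-entries are at most $\|\Delta\|$ in absolute value. From a generator (G3), subtract the pair $((w_1)_J,(w_1)_J)$, which is generated by (G4). What remains involves only small types and has entries at most $\gamma+\|\Delta\|$ in absolute value.

So $\Gamma$ has a generating set of Ackermannian size. Generators of $\Lambda_t$ are obtained from it by integer linear algebra. ∎

## 7 Conclusion

Weak asynchronous bisimilarity is Ackermann-complete for finite-state machines with public unbounded buffers, and undecidable with one private buffer. Forwarding accounts for the difference. Because the observer can add messages, $\approx$ is a congruence. Because it can remove them, $\approx$ is determined by the classes of the control states. The rest of the proof shows that these classes are governed by linear constraints of bounded size.

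**Related works.** Forwarding goes back to Honda and Tokoro [13], and axioms for asynchrony to Selinger [28]. Their use to reduce asynchronous theories to synchronous ones follows [3, 4]. Those papers study testing preorders and do not address the decidability of bisimilarity. We use their method rather than their theorems.

The closest decidability result is Rathke's [24], for the strong equivalence. Finite descriptions of congruences underlie the decidability of strong bisimilarity for Basic Parallel Processes [5] and of resource bisimilarity for Petri nets [20]. Both results use finite branching to recognise inequivalence, which is unavailable here. Checking that a semilinear candidate is a weak bisimulation is an idea of Esparza [8]. By itself it gives only a semi-decision procedure, and Theorem 6(2) supplies the missing bound.

The regions of Lemma 7 are inspired by the pumping arguments of Karp and Miller [16] and Kosaraju [17], here taken modulo $\approx$. Well-foundedness as a remedy for unsound up-to reasoning appears in the work of Pous [23]. Solutions of links are a form of controlled invariant submodule, studied over rings by Hautus [12] and for switched systems over the reals by Julius and van der Schaft [15].

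**Future works.** We do not treat channels that the observer can write but not read, for which Lemma 3(3) fails. Ordered buffers and infinite value domains are also outside our model. Unlike the results of [4], ours are not mechanised.

## A Greatest solutions of links

We prove Lemma 16. Identify the direct sum of the groups $A_p$ with $\mathbb Z^m$. Regard a link $\Lambda$ from $p$ to $q$ as the subgroup $\{(a,b):(a_p,b_q)\in\Lambda\}$ of $\mathbb Z^m\times\mathbb Z^m$. For $X\le\mathbb Z^m$ put

$$T(X)=\{a:\text{for every link }\Lambda\text{ there is }b\in X\text{ with }(a,b)\in\Lambda\},$$

and call $X$ *invariant* if $X\subseteq T(X)$. The direct sum of a solution is invariant, and the projections of an invariant subgroup form a solution. So it suffices to bound generators of the greatest invariant subgroup $L$.

Suppose that we have a basis of a subgroup $X\supseteq L$. Below, *bounded* means bounded by a fixed primitive recursive function of the sizes of this basis and of the system. We show that either $L$ has bounded generators, or some subgroup $X'\supseteq L$ of smaller rank than $X$ has them. Starting from $X=\mathbb Z^m$, at most $m+1$ such rounds prove the lemma.

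Let $X_0=X$ and $X_{j+1}=X\cap T(X_j)$. This is a decreasing chain of groups that contain $L$. The group $X_1$ is computed by integer linear algebra. If its rank is smaller than that of $X$, take $X'=X_1$. Otherwise the index $D=[X:X_1]$ is finite and bounded.

**Passing to a prime.** Let $\ell$ be a prime and $\mathbb Z_\ell$ the ring of $\ell$-adic integers. Write $X^\ell$ for $X\otimes\mathbb Z_\ell$, and define $T$ and invariance for $\mathbb Z_\ell$-modules using the links $\Lambda^\ell$. Since $\mathbb Z_\ell$ is flat over $\mathbb Z$, tensoring commutes with finite intersections and with projections. Hence

$$X_{j+1}^\ell=X^\ell\cap T(X_j^\ell).$$

If $\ell\nmid D$ then $X_1^\ell=X^\ell$, and so $X_j^\ell=X^\ell$ for all $j$.

If $\ell\mid D$, put $M_\ell=\bigcap_jX_j^\ell$. For $a\in M_\ell$ and a link $\Lambda$, the sets $\{b\in X_j^\ell:(a,b)\in\Lambda^\ell\}$ are non-empty, compact and decreasing. They therefore have a common point, and $M_\ell$ is invariant. It contains $L$. By induction on $j$, it also contains every invariant submodule of $X^\ell$.

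**Definability.** Let $\mathbb K$ be the algebraic closure of $\mathbb Q_\ell$, with valuation ring $O$ and valuation $v$ normalised by $v(\ell)=1$. Let $Y_\ell$ be the $O$-span of $M_\ell$. We claim that $Y_\ell$ is the union of all invariant $O$-submodules of $OX$ that are generated by $m$ elements. Here invariance refers to the $O$-spans of the links, and it can be tested on generators.

The module $Y_\ell$ is itself such a submodule. Given another one, consider its generators and the coefficients that witness their membership in $OX$ and invariance. They all lie in the valuation ring $O'$ of a finite extension of $\mathbb Q_\ell$, and $O'$ is free of finite rank over $\mathbb Z_\ell$. Expand the vectors in the $O'$-span of the generators in a basis of $O'$. Their components generate an invariant submodule of $X^\ell$, so they lie in $M_\ell$. This proves the claim.

Consequently $Y_\ell$ is defined in $\mathbb K$ by a first-order formula without parameters and of bounded size. There are now two cases.

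**Case 1: for some $\ell\mid D$, the $\mathbb K$-span $V$ of $Y_\ell$ is a proper subspace of $\mathbb KX$.** Use coordinates with respect to the basis of $X$. The reduced echelon basis of $V$ gives an equation

$$a_k=\sum_i c_i\,a_i$$

valid on $V$, where $i$ ranges over the pivot coordinates and $k$ is not a pivot. Each $c_i$ is the only element of $\mathbb K$ that satisfies a certain formula of bounded size.

Apply (F4) to this formula. Then $c_i$ is a root of a non-zero polynomial occurring in the result. Otherwise the valuations of all these polynomials would be constant near $c_i$, contradicting uniqueness. So $c_i$ is algebraic over $\mathbb Q$, of bounded degree and height. The mean $\bar c_i$ of its conjugates is thus a rational number of bounded height.

The vectors of $L$ lie in $V$ and have integer coordinates. Applying the normalised trace to the equation shows that they satisfy $a_k=\sum_i\bar c_ia_i$. The solutions of this equation in $X$ form the required subgroup $X'$.

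**Case 2: for every $\ell\mid D$, the module $Y_\ell$ spans $\mathbb KX$.** Fix such an $\ell$. The condition $cX\subseteq Y_\ell$ holds for all $c\in\mathbb K$ of large enough valuation. By (F4) it is equivalent to a Boolean combination of conditions $v(f(c))\le v(g(c))$ of bounded size.

Let $b$ be a bounded integer such that $2^b$ is at least the absolute value of every coefficient in these conditions, for all $\ell\mid D$. Every non-zero coefficient then has valuation between $0$ and $b$. Suppose that $c\ne0$ and $v(c)>b$. If $f_kc^k$ is the lowest term of a non-zero polynomial $f$, then

$$v(f(c))=v(f_k)+k\,v(c).$$

It follows that each condition has the same truth value for all such $c$. In particular $c=\ell^{b+1}$ satisfies $cX\subseteq Y_\ell$. Since $Y_\ell\cap\mathbb Q_\ell^m=M_\ell$, we get $\ell^{b+1}X\subseteq M_\ell$.

Thus $D^{b+1}X\subseteq X_j^\ell$ for every $j$ and every prime $\ell$, whether or not $\ell$ divides $D$. Hence $D^{b+1}X\subseteq X_j$ for every $j$. The chain $(X_j)_j$ therefore stabilises. Its limit is invariant and contains $L$, so it equals $L$. Finally, a group between $D^{b+1}X$ and $X$ is generated by vectors whose coordinates in the basis of $X$ lie between $0$ and $D^{b+1}$. So $L$ has bounded generators. ∎
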